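\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\s}{\sigma}
\newcommand{\cp}[1]{{\supset_{#1}}}
\newcommand{\cu}[1]{{\subset_{#1}}}
\newcommand{\rev}{\operatorname{rev}}

\begin{document}
\title[Malleability and triangle moves]{On the malleability of algebraic divides
and triangle moves between real morsifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin, Pylyavskyy, Shustin and Thurston conjectured that the divide of any real
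morsification can be made scannable by triangle moves, and asked whether such moves
connect all the morsifications of a given real plane curve singularity. We prove both
statements for all singularities of multiplicity at most four, and in any multiplicity for
those which have only real roots on one side of a transversal line. For an arbitrary
singularity, we prove that every morsification is a plat on as many strands as the
multiplicity, and that the plats which can be made scannable form a single class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to compare the different real morsifications of a fixed real
plane curve singularity. On the way we find that they are all in a very special position
with respect to any transversal pencil of lines.

Let $(C,0)\subset(\CC^2,0)$ be a reduced singular curve germ of multiplicity $m$,
invariant under complex conjugation. A \emph{morsification} of it is a real nodal
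deformation with the largest possible number of real hyperbolic nodes. Morsifications were
constructed by A'Campo \cite{AC75} and Gusein-Zade \cite{GZ} when all branches are real,
by Leviant and Shustin \cite{LS} in many other cases, and by Portilla Cuadrado \cite{Por}
in general. The real points of a morsification form an immersed curve in a disc, its
\emph{divide}. The divides obtained in this way are called \emph{algebraic}.

A \emph{triangle move} pushes a strand of a divide across a node. Divides related by such
moves are \emph{$\triangle$-equivalent}. A divide is \emph{scannable of index $n$} if it
is obtained from the flat diagram of an $n$-strand braid by joining, at each of the two
ends, some disjoint pairs of adjacent strands. It is \emph{malleable} if it is
$\triangle$-equivalent to a scannable divide. The interest of these notions is that the link
of a scannable divide is an explicit closed positive braid, by a theorem of Couture and
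Perron \cite{CP}. Fomin, Pylyavskyy, Shustin and Thurston raised the following two
questions in \cite[Section 14]{FPST}, the first one as their Conjecture 14.10:

\medskip
\emph{Is every algebraic divide malleable? Are the divides of any two morsifications of the
same real singularity $\triangle$-equivalent?}
\medskip

The evidence given in \cite{FPST} comes from explicit constructions. The difficulty is to
control a morsification which is not given by any construction.

Choose real coordinates $(x,y)$ such that the line $x=0$ is not tangent to $C$. Then $C$ is
defined by a real Weierstrass polynomial $f(x,y)$ of degree $m$ in $y$. Our main result is
(see Corollary \ref{cor:easy} and Theorem \ref{theo:four}):

\begin{theo}\label{theo:main}
Assume that one of the following conditions holds:
\begin{enumerate}
\item $m\leq 4$;
\item all the roots of $f(x,\cdot)$ are real for small $x>0$, or for small $x<0$.
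\end{enumerate}
Then the divides of all the morsifications of $(C,0)$ are $\triangle$-equivalent to one and
the same scannable divide of index $m$. In particular, both questions have a positive answer
for $(C,0)$.
\end{theo}

There is no restriction on the Milnor number, nor on the real form in case (1). Case (2)
contains all unions of smooth real branches, with arbitrary contacts.

The proof rests on two theorems which hold for every singularity. The first one is (see
Theorem \ref{theo:plat}):

\begin{theo}\label{theo:intro_plat}
Let $(C_t)_t$ be any morsification of any real singularity $(C,0)$, and let $t>0$ be small.
Then the critical points of $x$ on the normalization of $C_t$ are all real and simple, and
some real line $x=x_0$ meets $C_t$ in $m$ distinct real points.
\end{theo}

Leviant and Shustin \cite[Section 3.2]{LS} constructed special morsifications which admit
such a line, and showed that its existence forces the vertical tangents to be real. Theorem
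\ref{theo:intro_plat} says that the line always exists. We deduce it from knot theory, through
the thin position of algebraic links.

By this theorem, a morsification is encoded by a word, its \emph{plat}, in which all local
minima of $x$ precede all local maxima. Two plats are \emph{equivalent} if they are related by
triangle moves and by elementary isotopies which create no vertical tangent (see Definition
\ref{def:moves}). The second general result is (see Theorem \ref{theo:scan}):

\begin{theo}\label{theo:intro_scan}
For any real singularity $(C,0)$ and any coordinates as above, there is a scannable plat
$P_C$ with the following property. If the plat of a morsification of $(C,0)$ is equivalent to
some scannable plat, then it is equivalent to $P_C$.
\end{theo}

Theorem \ref{theo:main} removes the malleability hypothesis, in the cases it covers, from the
results which depend on it. For instance, Casals \cite{Cas} proved that the mutation class of
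the quiver of a malleable algebraic divide determines the integral monodromy module of the
singularity. This now applies to every morsification in multiplicity at most four.

We do not settle the two questions in full generality. By Theorem \ref{theo:intro_scan}, both
would follow if every plat of a morsification were equivalent to a scannable one. In Subsection
\ref{sec:ex} we indicate which step of our proof fails for $m\geq5$.

\section{Background and terminology}\label{sec:not}

In this section we fix our conventions about morsifications, links and braids, and we state the
known results which we use.

\medskip
Throughout, $(C,0)$, $m$, $(x,y)$ and $f$ are as in the introduction. We denote by $a$ the number
of real branches of $C$, by $a'$ the number of pairs of conjugate non-real branches and by $\delta$
its delta invariant. A \emph{morsification} is a real analytic deformation $(C_t)_t$ of $C$ such
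that, for small $t>0$, the singular points of $C_t$ in a Milnor ball are exactly $\delta-a'$ real
hyperbolic nodes (see \cite[Lemma 2]{LS} and \cite[Section 1]{FPST}). Its divide is connected,
and it consists of $a$ immersed intervals and of some immersed circles.

A \emph{drawing} of a divide is a representative of it in a rectangle such that:
\begin{itemize}
\item the ends of the intervals lie on the vertical sides, and are transversal to them;
\item $x$ is a Morse function on the source of the immersion;
\item its critical points and the nodes have pairwise distinct abscissas.
\end{itemize}
The local minima of $x$ are called \emph{cups} and its local maxima are called \emph{caps}.

If $D$ is a divide in the unit disc of $\RR^2$, its \emph{link} is:
\[L(D):=\{(z,v)\in\RR^2\times\RR^2 \ : \ z\in D,\ v \text{ is tangent to } D \text{ at } z,\
|z|^2+|v|^2=1\}\subset S^3.\]
Its isotopy type is not changed by triangle moves. One has (see \cite{AC99} and
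\cite[Section 7]{FPST}):

\begin{theo}[A'Campo]\label{theo:AC}
If $D$ is the divide of a morsification of $(C,0)$, then $L(D)$ is isotopic to the link of $(C,0)$.
\end{theo}

Consider a link in $S^3$ on which a linear height function is Morse, with distinct critical values.
Choose one level between each two consecutive critical values. The \emph{width} of this position is
the total number of points of the link on these levels. A position is \emph{thin} if its width is
minimal in the isotopy class, and it is a \emph{bridge position} if all minima lie below all maxima.
A surface in the exterior of the link is \emph{meridional} if its boundary is a non-empty union of
meridians. It is \emph{essential} if it is incompressible and not parallel to the boundary. The
following theorem is due to Thompson \cite{Th} for knots, and it is contained in \cite{Wu} for links:

\begin{theo}\label{theo:thin}
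If a thin position of a non-split link is not a bridge position, then the exterior of the link
contains a connected essential meridional planar surface.
\end{theo}

By Schubert's formulas \cite{Sch} for the bridge numbers of torus knots and cables, the knot of a
branch of multiplicity $n$ has at least $n$ maxima in any position. Adding over the branches, the link
of $(C,0)$ has at least $m$ maxima in any position.

\medskip
Let $B_n$ be the braid group, with generators $\s_1,\dots,\s_{n-1}$, positive monoid $B_n^+$ and half
twist $\Delta$. We denote by $\rev$ the anti-automorphism which fixes the generators. We write
$g\leq g'$ if $g^{-1}g'\in B_n^+$. The following facts may be found in \cite{EM} and
\cite[Chapter 9]{Ep}.
\begin{itemize}
\item The order $\leq$ is a lattice order, with operations $\wedge$ and $\vee$. It is invariant under
left multiplications and under right multiplication by $\Delta$. In $B_n^+$ there are least common
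multiples for left divisibility and for right divisibility. They involve only the generators which
occur in the given braids.
\item The divisors of $\Delta$ are called \emph{simple}. They are the positive braids in which any two
strands cross at most once. Label the strands by their final positions. Then right divisibility between
simple braids is the inclusion of their sets of crossing pairs. If $i<j<l$ and such a set contains
$\{i,j\}$ and $\{j,l\}$, then it contains $\{i,l\}$.
\item For $A\in B_n^+$, let $S(A)$ and $F(A)$ be the sets of indices $i$ such that $\s_i$ divides $A$ on
the left and on the right respectively. Every $A\neq1$ is a product $A_1\cdots A_r$ of non-trivial simple
braids with $S(A_{j+1})\subset F(A_j)$ for all $j$. In any such \emph{left normal form}, every simple left
divisor of $A$ divides $A_1$. \emph{Right normal forms} are defined symmetrically.
\end{itemize}

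\section{The vertical tangents of a morsification}\label{sec:tang}

In this section we prove Theorem \ref{theo:intro_plat}. In the first subsection we bound the width of an
algebraic link from below. In the second one we apply this bound to the position given by a divide.

\subsection{The width of an algebraic link}

Let $L$ be the link of $(C,0)$. It is non-split, since its components have positive linking numbers.

\begin{prop}\label{prop:small}
The exterior of $L$ contains no connected essential meridional planar surface.
\end{prop}

\begin{proof}
We use the decomposition of the exterior given by the minimal embedded resolution (see \cite{EN} or
\cite[Chapter 9]{Wall}). There is one Seifert manifold $M_v$ for each exceptional curve $E_v$ which meets
at least three other components of the total transform. For a node one takes the unique exceptional curve.
No $M_v$ is a solid torus, and these pieces are glued along tori following a tree. A regular fibre of $M_v$
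is the knot of a curvetta of $E_v$, so the linking numbers of the fibres are intersection numbers of curves.

Assume that $\Sigma$ is a surface as in the statement. Isotope it so that it meets the gluing tori in as few
curves as possible. Then each component of $\Sigma\cap M_v$ is essential in $M_v$. Hence it is isotopic
either to an annulus made of regular fibres, or to a \emph{horizontal} surface, that is, one transversal to
all the fibres (see \cite[Section 1.2]{Hat}).

Let $T$ be a boundary torus of some $M_v$ which meets $\Sigma$. It divides $S^3$ into two sides. We claim
that the curves of $\Sigma\cap T$ are null-homologous in one of the sides, and that they are not fibres of
$M_v$.

If $T$ bounds a tubular neighbourhood of a component of $L$, these curves are meridians. A meridian has
linking number $1$ with $L$, while a fibre has linking number at least $m\geq2$.

If $T$ is a gluing torus, complete $\Sigma$ to a sphere by meridian discs. A curve of $\Sigma\cap T$ which
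is innermost on this sphere bounds a disc in one side of $T$, and the other curves are parallel to it. On the
other hand, a fibre lying on $T$ has positive linking number with the interior fibres of both adjacent pieces.
So it is null-homologous in neither side. The claim is proved.

Therefore all components of $\Sigma\cap M_v$ are horizontal. A horizontal surface meets every boundary torus
of $M_v$, so $\Sigma$ meets all the pieces and all the tori. Direct each edge of the tree towards a side in
which the corresponding curves are null-homologous. A tree has more vertices than edges, so some vertex $v$ has
no incoming edge. Each boundary curve of a component of $\Sigma\cap M_v$ then bounds a $2$-chain outside the
interior of $M_v$. Adding these chains to the component, we get a $2$-cycle of $S^3$ which has non-zero
intersection number with a fibre of $M_v$. This is impossible.
\end{proof}

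\begin{cor}\label{cor:bridge}
Any position of $L$ with exactly $m$ maxima is a bridge position.
\end{cor}

\begin{proof}
In a position with $n$ maxima, the $j$-th chosen level contains at most $2\min(j,2n-j)$ points. So the width
is at most $2n^2$, with equality exactly for bridge positions. By Theorem \ref{theo:thin} and Proposition
\ref{prop:small}, a thin position of $L$ is a bridge position. It has at least $m$ maxima. Hence every position
of $L$ has width at least $2m^2$.
\end{proof}

\subsection{Application to divides}

\begin{prop}\label{prop:tight}
Consider a drawing of a divide which is $\triangle$-equivalent to the divide of a morsification of $(C,0)$. Then
it has at least $m-a$ cups and caps in total. In case of equality, every cup lies to the left of every cap, and a
generic vertical line separating the cups from the caps meets the drawing in $m$ points.
\end{prop}

\begin{proof}
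Place the rectangle near the centre of the unit disc and extend the ends horizontally up to the circle. Call $D$
the resulting divide, and use the abscissa of $z$ as a height function on $S^3$. On $L(D)$, each cup gives two
minima, each cap gives two maxima, and each of the $2a$ ends gives one critical point. If there are $N$ cups and
caps, then $L(D)$ has $N+a$ maxima. By Theorem \ref{theo:AC} we get $N+a\geq m$.

In case of equality, Corollary \ref{cor:bridge} says that all minima are below all maxima, and this remains true
after any small perturbation which separates equal critical values. A level between them contains $2m$ points of
$L(D)$. They lie over $m$ points of $D$.
\end{proof}

Fix a small $\epsilon>0$. For small $t$, the curve $C_t$ is defined over the disc $|x|\leq\epsilon$ by a real monic
polynomial $f_t(x,y)$ of degree $m$ in $y$. Its divide is represented by its real points with
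$-\epsilon\leq x\leq\epsilon$.

\begin{theo}\label{theo:plat}
For small $t>0$, the function $x$ has $m-a$ critical points on the normalization of $C_t$. They are real and
simple, and each local minimum is smaller than each local maximum. For a generic $x_0$ separating the minima from
the maxima, $f_t(x_0,\cdot)$ has $m$ distinct real roots.
\end{theo}

\begin{proof}
The Milnor number of $C$ is $\mu=2\delta-(a+2a')+1$. So the intersection number of $f$ and $\partial_yf$ at the
origin is:
\[\mu+m-1=2(\delta-a')+(m-a).\]
This is also the number of zeros of $\partial_yf_t$ on the normalization of $C_t$. The form $dx/\partial_yf_t$ has
no zeros there, and its only poles are simple ones at the $2(\delta-a')$ points above the nodes. Hence $dx$ has $m-a$
zeros, counted with multiplicities.

A $C^1$-small perturbation turns the real part of $C_t$ into a drawing whose cups and caps correspond to the local
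extrema of $x$. By Proposition \ref{prop:tight}, there are at least $m-a$ such extrema. So all the zeros of $dx$ are
real and simple, and we are in the case of equality. The remaining assertions follow from the same proposition, since
it applies to every small perturbation.
\end{proof}

\section{Words and positive braids}\label{sec:words}

In this section we encode drawings by words and we attach a positive braid to each word. We then show that a word
without cups is determined, up to triangle moves, by a coset of its braid (see Proposition \ref{prop:right}).

\subsection{Definition and first properties}

We read a drawing from left to right, and we number the strands from bottom to top. The letter $\s_i$ denotes a
crossing of the strands $i$ and $i+1$. The letter $\cp{i}$ denotes a cap joining them, after which the remaining
strands are renumbered. The letter $\cu{i}$ denotes a cup which creates the strands $i$ and $i+1$.

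A \emph{right word} on $n$ strands starts with $n$ strands and contains only crossings and caps. A \emph{left word} is
the mirror image of a right word in a vertical line. A \emph{plat} is a word $UV$, where $U$ is a left word and $V$ is
a right word, both on $m$ strands.

A right word is \emph{scannable} if it has the form $w\,\cp{i_1}\cdots\cp{i_k}$, where $w$ contains only crossings and
$i_j\geq i_{j+1}+2$ for all $j$. Scannable left words are their mirror images. A plat $UV$ is scannable if $U$ and $V$
are. It then represents a scannable divide of index $m$.

\begin{defn}\label{def:moves}
Consider the following relations:
\begin{itemize}
\item[(R1)] the braid relations between crossings;
\item[(R2)] $\s_j\cp{i}=\cp{i}\s_j$ if $j\leq i-2$, and $\s_j\cp{i}=\cp{i}\s_{j-2}$ if $j\geq i+2$;
\item[(R3)] $\s_{i+1}\cp{i}=\s_i\cp{i+1}$;
\item[(R4)] $\cp{i}\cp{j}=\cp{j}\cp{i-2}$ if $i\geq j+2$.
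\end{itemize}
Two words are \emph{equivalent}, written $\sim$, if they are related by (R1)--(R4) and their mirror images. We write
$\approx$ if (R4) and its mirror image are not used.
\end{defn}

Each relation is an isotopy or a triangle move. So equivalent plats represent $\triangle$-equivalent divides.

We identify a word in crossings with a positive braid. Denote by $A\mapsto\widehat A$ the embedding $B_{n-2}\to B_n$
which raises all indices by one, and put:
\[\lambda_b:=\s_b\s_{b-1}\cdots\s_1,\qquad c_i:=\s_i\s_{i+1}\cdots\s_{n-1}\,\lambda_{i-1}\in B_n^+,\]
with $\lambda_0=1$. The simple braid $c_i$ takes the strand $i$ to the top and the strand $i+1$ to the bottom. We define
the braid $\beta(V)\in B_n^+$ of a right word by induction on the number of caps:
\[\beta(w):=w,\qquad \beta(w\,\cp{i}V_1):=w\,c_i\,\widehat{\beta(V_1)}.\]
If $U$ is the mirror image of $V$, we put $\beta(U):=\rev\beta(V)$. The braid of a plat is the product of the braids of
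its two halves. Each statement about right words has a mirror version for left words, which we will use without further
comment.

For $2k\leq n$, let $H_k\subset B_n$ be the subgroup generated by the elements $\s_l\s_{n-l}^{-1}$ with $1\leq l<k$.

\begin{lem}\label{lem:inv}
The relations {\rm (R1)--(R3)} preserve $\beta$. If {\rm (R4)} is applied from left to right to the $l$-th and $(l+1)$-th
caps of a right word $V$, then $\beta(V)$ is replaced by $\beta(V)\s_l^{-1}\s_{n-l}$.
\end{lem}

\begin{proof}
The first assertion follows from the identities:
\[\s_jc_i=c_i\s_{j+1}\ \ (j\leq i-2),\qquad \s_jc_i=c_i\s_{j-1}\ \ (j\geq i+2),\qquad \s_{i+1}c_i=\s_ic_{i+1}.\]
For the second one we may assume that $l=1$. The braids $\beta(\cp{i}\cp{j})\s_1^{-1}$ and
$\beta(\cp{j}\cp{i-2})\s_{n-1}^{-1}$ are both equal to the simple braid which takes the strands $j+1$, $i+1$, $j$, $i$ to
the positions $1$, $2$, $n-1$, $n$, and keeps the other strands in order. Finally, $\s_1^{-1}\s_{n-1}$ commutes with the
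contributions of all later letters.
\end{proof}

\subsection{Right words are determined by their braids}

In this subsection, divisibility and least common multiples refer to \emph{right} divisibility, and $w$, $w'$ denote
words in crossings.

\begin{lem}\label{lem:slide}
Let $w\in B_n^+$.
\begin{enumerate}
\item If $i\leq b\leq n-2$ and $\lambda_b$ divides $wc_i$, then $w\,\cp{i}\approx w'\cp{b+1}$ for some $w'$.
\item If $v\in B_{n-2}^+$ and $\widehat v$ divides $wc_i$, then $w\,\cp{i}\approx w'\cp{j}v$ for some $w'$ and $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The crossing pairs of $c_i$ are $\{1,n\}$, the pairs $\{1,l\}$ with $2\leq l\leq i$, and the pairs $\{l,n\}$ with
$i<l<n$. Those of $\lambda_b$ are the pairs $\{1,l\}$ with $2\leq l\leq b+1$. The union of both sets belongs to the simple
braid $\s_{b+1}\cdots\s_{i+1}c_i$, which is therefore the least common multiple. So $\s_{b+1}\cdots\s_{i+1}$ divides $w$.
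By (R3) and (R1):
\[\s_{b+1}\cdots\s_{i+1}\cp{i}\approx\s_i\cdots\s_b\,\cp{b+1}.\]

(2) By induction on the length of $v$, we may assume that $\widehat v=\s_l$, with $2\leq l\leq n-2$. It does not divide
$c_i$. If $l\neq i$, the least common multiple is $c_i\s_l=\s_{l'}c_i$, where $l'=l-1$ or $l'=l+1$. So $\s_{l'}$ divides $w$
and we apply (R2). If $l=i$, the least common multiple has the crossing pairs $\{1,i\}$ and $\{i,i+1\}$, hence also
$\{1,i+1\}$. So it is divisible by $\lambda_i$. By (1) we can move the cap to the position $i+1$, and we are in the previous
case.
\end{proof}

\begin{lem}\label{lem:equal}
If two right words $V$, $V'$ have the same number of caps and the same braid, then $V\approx V'$.
\end{lem}

\begin{proof}
We use induction on the number of caps. If there is none, this is the embedding of $B_n^+$ in $B_n$. Let $V=w\,\cp{i}V_1$ and
$V'=w'\cp{i'}V_1'$. Write the least common multiple of $\beta(V_1)$ and $\beta(V_1')$ as $v\beta(V_1)=v'\beta(V_1')$. Its image
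in $B_n^+$ divides $\beta(V)$. So $\widehat v$ divides $wc_i$ and $\widehat{v'}$ divides $w'c_{i'}$. By Lemma
\ref{lem:slide}(2) we may assume that $\beta(V_1)=\beta(V_1')$. Then $V_1\approx V_1'$ by induction, and $wc_i=w'c_{i'}$.

Suppose that $i<i'$. Since $\lambda_{i'-1}$ divides $c_{i'}$, Lemma \ref{lem:slide}(1) moves the first cap of $V$ to the
position $i'$. So we may assume that $i=i'$, and then $w=w'$ in $B_n^+$.
\end{proof}

Given $k$, an \emph{exchange} replaces a positive braid $A$ by $A\s_l^{-1}\s_{n-l}$, where $\s_l$ divides $A$ and either $l<k$
or $n-l<k$.

\begin{lem}\label{lem:exch}
Let $V$ be a right word with $k$ caps. Any braid obtained from $\beta(V)$ by an exchange is the braid of a word equivalent to
$V$. If $n=4$, this word may be chosen to end with $\cp{1}\cp{1}$ or with $\cp{3}\cp{1}$.
\end{lem}

\begin{proof}
By the symmetry $i\mapsto n-i$, we may assume that $l<k$. Write $V=w\,\cp{i}V_1$.

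Assume that $l\geq2$. Let $v\beta(V_1)$ be the least common multiple of $\s_{l-1}$ and $\beta(V_1)$. Then $\widehat v$ divides
$wc_i$, so $V\approx w'\cp{j}vV_1$ by Lemma \ref{lem:slide}(2). We conclude by induction on $l$, applied to the word $vV_1$.

Assume now that $l=1$, and write $V=w\,\cp{i}u\,\cp{j}V_2$, where $u$ contains only crossings. For $b\geq1$ and $r\geq2$, the
least common multiple of $\lambda_b$ and $\s_r$ is $\lambda_b\s_r$ if $r\neq b+1$, and $\lambda_{b+1}\s_r$ if $r=b+1$. This is
seen again on the crossing pairs. Hence:
\begin{equation}\label{eq:rule}
\lambda_b \text{ divides } A\s_r\ \Longrightarrow\
\begin{cases}\lambda_b \text{ divides } A& \text{if } r\neq b+1,\\
\lambda_{b+1} \text{ divides } A& \text{if } r=b+1.\end{cases}
\end{equation}
Starting from $b=1$, we remove the letters of $\beta(V)$ from the right and we update $b$ by \eqref{eq:rule}. The letters coming
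from $V_2$ have index at least $3$ and do not change $b$. After removing
$\widehat{c_j}=\s_{j+1}\cdots\s_{n-2}\,\s_j\cdots\s_2$ we have $b=j+1$. After removing $\widehat u$ we find that $\lambda_b$
divides $wc_i$, for some $b$ with $j+1\leq b\leq n-2$.

Call a letter of $\widehat u$ \emph{high} if its index exceeds the current value of $b$ by at least $2$ when it is removed, and
\emph{low} otherwise. The index of a low letter is at most the value of $b$ after its removal. So each high letter commutes with
all the low letters to its right. Therefore $u=u_1u_2$, where the letters of $u_1$ have index at most $b-1$ and those of $u_2$ have
index at least $j+2$.

By Lemma \ref{lem:slide}(1) we may assume that $i\geq b+1$. Using (R2), we move $u_1$ to the left of the first cap and $u_2$ to the
right of the second one. The two caps become a subword $\cp{i}\cp{j}$ with $i\geq j+2$. We apply (R4) and we conclude by Lemma
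\ref{lem:inv}. If $n=4$, no letter can follow these two caps, which gives the last assertion.
\end{proof}

\begin{lem}\label{lem:conn}
Two positive braids $A$, $A'$ with $A'\in AH_k$ are related by a sequence of exchanges.
\end{lem}

\begin{proof}
Let $h\mapsto h^*$ be the homomorphism defined on the subgroup generated by $\s_1,\dots,\s_{k-1}$ by $\s_l^*:=\s_{n-l}^{-1}$. Its
source and its image commute, and $A'=Ahh^*$ for some $h$. Write $h=u^{-1}v$ and $h^*=u'^{-1}v'$ as fractions of positive braids
without common left divisor. Then $uu'$ and $vv'$ have no common left divisor, so:
\[1\leq A\wedge A'=A(1\wedge hh^*)=A(uu')^{-1}.\]
Thus $u$ divides $A$. Removing its letters by exchanges, we reach the positive braid $A_1=Au^{-1}(u^{-1})^*$, and $A'=A_1vv^*$. The
same argument shows that the positive braid $(v^*)^{-1}$ divides $A_1$. Removing its letters by exchanges, we reach $A'$.
\end{proof}

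The last three lemmas give:

\begin{prop}\label{prop:right}
Two right words $V$, $V'$ with $k$ caps and with $\beta(V')\in\beta(V)H_k$ are equivalent.
\end{prop}

\section{The plats of a real singularity}\label{sec:plats}

In this section we prove Theorems \ref{theo:main} and \ref{theo:intro_scan}. We first attach to $(C,0)$ two order-reversing
involutions of the lattice $B_m$, and we show that they constrain the plat of every morsification. The idea of reading a braid on
the real picture, by pushing the real $x$-axis into the upper half-plane, is due to Orevkov \cite{Or}.

\subsection{Real structures}

Let $\calX$ be the space of subsets of $\CC$ with $m$ elements, called \emph{configurations}. Its universal cover
$\widetilde\calX$ is a contractible manifold. The configurations whose points have distinct real parts form a contractible set, whose
lifts we call \emph{chambers}. We identify the set of chambers with $B_m$, in such a way that one goes from $g$ to $g\s_i$ when the
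$i$-th and $(i+1)$-th points pass each other clockwise. We denote by $[Z]$ the chamber containing $Z\in\widetilde\calX$, when there is
one.

Let $R_\theta$ be the flow on $\widetilde\calX$ given by the clockwise rotation of angle $\theta$. Then $[R_\theta Z]$ increases with
$\theta$, and $[R_\pi Z]=[Z]\Delta$.

A \emph{real structure} is a lift $\rho$ to $\widetilde\calX$ of complex conjugation which has a fixed point. It is an involution. It
permutes the chambers, it is determined by the image of one of them, and:
\begin{equation}\label{eq:rho}
\rho(gA)=\rho(g)\rev(A)^{-1}\qquad\text{for all } g,A\in B_m.
\end{equation}
In particular $\rho$ reverses the order, and $\rho(g\Delta)=\rho(g)\Delta^{-1}$. By Smith's theorem, the fixed set of a smooth
involution of a contractible manifold is acyclic modulo $2$ (see \cite[Chapter III]{Bre}). So the fixed set of $\rho$ is connected. Its
points all have the same number $k$ of pairs of conjugate non-real points, which we call the \emph{type} of $\rho$.

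A configuration is \emph{real} if it is invariant under conjugation. A real configuration is \emph{generic} if its non-real points have
distinct imaginary parts. For a lift $Z$ of a generic real configuration and for small $\eta>0$, put:
\[\gamma^+(Z):=[R_{\pi/2-\eta}Z],\qquad \gamma^-(Z):=[R_{-\pi/2+\eta}Z].\]
The chamber $\gamma^+(Z)$ orders the points by their imaginary parts, and the real points from left to right. Let $\Gamma^\pm(\rho)$ be
the set of values of $\gamma^\pm$ on the generic fixed points of $\rho$.

\begin{lem}\label{lem:coset}
Each of the maps $\Gamma^+$ and $\Gamma^-$ is a bijection from the real structures of type $k$ to the cosets $gH_k$ in $B_m$.
\end{lem}

\begin{proof}
The generic real configurations with $k$ non-real pairs form a contractible set. The map $\gamma^+$ is constant on each of its lifts and
commutes with the deck group. So it identifies these lifts with the chambers. A general path of real configurations leaves this set only
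when two points of the upper half-plane have the same height. Their conjugates then pass each other in the opposite sense. Thus $\gamma^+$
is multiplied on the right by some $(\s_l\s_{m-l}^{-1})^{\pm1}$ with $l<k$, and all these possibilities occur. Since the fixed set of a
real structure is connected, the lemma follows for $\Gamma^+$. The case of $\Gamma^-$ is the same.
\end{proof}

We say that a right word $V$ \emph{leads from the chamber $g$ to $\rho$} if its number of caps is the type of $\rho$ and
$g\beta(V)\in\Gamma^+(\rho)$. A left word $U$ \emph{leads from $\rho$ to $g$} if its number of cups is the type of $\rho$ and
$g\beta(U)^{-1}\in\Gamma^-(\rho)$.

A \emph{path of type $V$} is a concatenation of motions through real configurations and of one turn for each letter of $V$. The turn is
a clockwise rotation of the $i$-th and $(i+1)$-th real points about their midpoint, inside a disc which contains no other point. Its angle
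is $\pi$ for $\s_i$ and $\pi/2$ for $\cp{i}$. Paths of type $U$ are obtained from these by conjugation and reversal of time.

\begin{lem}\label{lem:path}
Consider a path of type $V$ in $\widetilde\calX$, starting from a configuration of $m$ real points in the chamber $g$. Then $V$ leads from
$g$ to the real structure which fixes the end of the path.
\end{lem}

\begin{proof}
We follow $\gamma^+$ along the path. Its initial value is $g$. Assume that $j$ non-real pairs are present. A motion through real
configurations multiplies $\gamma^+$ by an element of $H_j$. This element commutes with the contributions of all later letters, since those
involve only the positions $j+1,\dots,m-j$.

Before a turn, we may assume that the configuration is generic and that the two points are very close. Then the $j$ pairs stay in the extreme
positions, and we may forget them. A half-turn contributes $\s_i$. A quarter-turn sends the left point to the upper half-plane and the right
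point to the lower one. Under the rotation by $\pi/2-\eta$ these two points pass each other. Moreover, the first one passes all the real
points on its right and the second one passes all the real points on its left. The contribution is $c_i$.
\end{proof}

\subsection{The two real structures of a singularity}

For $0\leq\phi\leq\pi$, consider the roots of $f(x,\cdot)$ at $x=\epsilon e^{i(\pi-\phi)}$. Fix a lift $Z(\phi)$ of this path to
$\widetilde\calX$. Let $\rho_-$ and $\rho_+$ be the real structures which fix $Z(0)$ and $Z(\pi)$ respectively. Denote their types by $k_-$
and $k_+$, and put $\Gamma_\pm:=\Gamma^\pm(\rho_\pm)$.

\begin{defn}
A plat $P$ is \emph{admissible} if it has $k_-$ cups and $k_+$ caps, and if $\gamma_-\beta(P)=\gamma_+$ for some $\gamma_-\in\Gamma_-$ and
$\gamma_+\in\Gamma_+$.
\end{defn}

Equivalently, $P=UV$, where $U$ leads from $\rho_-$ to some chamber $g$ and $V$ leads from $g$ to $\rho_+$. By Lemma \ref{lem:inv}, a plat
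equivalent to an admissible one is admissible.

\begin{prop}\label{prop:adm}
The divide of any morsification of $(C,0)$, read along the $x$-axis, is an admissible plat.
\end{prop}

\begin{proof}
Fix a small $t>0$. Replace $C_t$ by its image under a very small generic real shear $(x,y)\mapsto(x+\kappa y,y)$, so that its real part is a
drawing. The conclusions of Theorem \ref{theo:plat} persist, so this drawing is a plat $UV$. The roots of the new curve over the upper half of
the circle $|x|=\epsilon$ form a path close to $Z$, with real ends. So it has a lift whose ends are fixed by $\rho_-$ and $\rho_+$.

By Theorem \ref{theo:plat}, all the zeros of the discriminant are real. Hence we may deform the half-circle to the segment
$[-\epsilon,\epsilon]$, with a small detour above each zero. Along a detour around $x_1$, the number $x-x_1$ turns clockwise by $\pi$. The
difference of the two colliding roots has order $1$ in $x-x_1$ at a node, and order $1/2$ at a cup or a cap. So the deformed path is a path of
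type $U$ followed by a path of type $V$. We conclude by Lemma \ref{lem:path}.
\end{proof}

The next lemma says that the roots of $f$ turn at least as fast as $x$.

\begin{lem}\label{lem:twist}
There are chambers $p,p',q,q'$ and elements $\gamma^0_\pm\in\Gamma_\pm$ such that:
\[\rho_-(p)=p',\qquad \rho_+(q)=q',\qquad p\Delta\leq q,\qquad p'\Delta\leq q',\]
\[\gamma_-^0\leq p\leq p'\leq q\leq q'\leq\gamma_+^0.\]
\end{lem}

\begin{proof}
Since $x=0$ is not tangent to $C$, each difference of two Newton--Puiseux roots of $f$ has a leading term $\alpha x^e$ with $e\geq1$. Choose
$\theta\in(0,\pi/2)$ generic with respect to these leading terms, and take $\epsilon$ small enough. Put:
\[p:=[R_{-\theta}Z(0)],\quad p':=[R_\theta Z(0)],\quad q:=[R_{-\theta}Z(\pi)],\quad q':=[R_\theta Z(\pi)].\]
The two equalities hold because $\rho R_\theta=R_{-\theta}\rho$ for every real structure $\rho$.

Consider the paths $\phi\mapsto R_{\pi\mp\theta-\phi}Z(\phi)$. They go from $p\Delta$ to $q$ and from $p'\Delta$ to $q'$. Along them, a
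difference with $e>1$ turns strictly clockwise. A difference with $e=1$ has an almost constant direction, which is not vertical by the choice
of $\theta$. So all crossings are positive, which gives $p\Delta\leq q$ and $p'\Delta\leq q'$.

Since rotation increases chambers, we have $p\leq p'\leq p\Delta$ and $q\leq q'$. Finally, take for $\gamma_-^0$ and $\gamma_+^0$ the values of
$\gamma^-$ and $\gamma^+$ at generic fixed points close to $Z(0)$ and $Z(\pi)$.
\end{proof}

These relations are symmetric under the exchange of left and right, accompanied by the reversal of the order.

\subsection{Scannable plats form a single class}

We first characterize scannable words by an inequality. The argument about palindromic braids is that of Deloup \cite{Del}.

\begin{lem}\label{lem:pal}
Let $g$ be a chamber and $\rho$ a real structure. Some scannable right word leads from $g$ to $\rho$ if and only if $g\leq\rho(g)$. Some
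scannable left word leads from $\rho$ to $g$ if and only if $\rho(g)\leq g$.
\end{lem}

\begin{proof}
We treat right words. Let $I$ be a set of pairwise non-consecutive indices, let $\s_I:=\prod_{i\in I}\s_i$, and let $V_I$ be the scannable word
made of the caps at these positions. Start from $m$ real points in a chamber $g_1$ and turn the pairs indexed by $I$ clockwise by $\pi$. This
path goes from $g_1$ to $g_1\s_I$, and it is reversed by the real structure which fixes its midpoint. By Lemmas \ref{lem:coset} and
\ref{lem:path}, the word $V_I$ leads from $g_1$ to $\rho$ if and only if $\rho(g_1)=g_1\s_I$.

If $wV_I$ leads from $g$ to $\rho$, then with $g_1:=gw$ we get $g\leq g_1\leq\rho(g_1)\leq\rho(g)$.

Conversely, assume that $g\leq\rho(g)$. Choose $g_1\geq g$ such that $A:=g_1^{-1}\rho(g_1)$ is positive and of minimal length. Since $\rho$ is an
involution, \eqref{eq:rho} gives $\rev(A)=A$. So the sets $S(A)$ and $F(A)$ are equal to the same set $I$. Replacing $g_1$ by $g_1\s_i$ replaces
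$A$ by $\s_i^{-1}A\s_i^{-1}$. Hence $A\notin\s_iB_m^+\s_i$ for every $i$.

Write $A=\Delta_IA'$, where $\Delta_I$ is the least common multiple of the $\s_i$ with $i\in I$. A last letter of $A'$ would have its index in
$I$, which is excluded. So $A=\Delta_I$. If $I$ contained a maximal sequence of consecutive indices $i,\dots,j$ with $i<j$, then
$\s_i^{-1}\Delta_I=\Delta_I\s_j^{-1}$ would be divisible on the right by $\s_i$, which is also excluded. So $A=\s_I$, and the word
$(g^{-1}g_1)V_I$ leads from $g$ to $\rho$.
\end{proof}

The following truncation is of the kind used for summit sets in \cite{EM}.

\begin{lem}\label{lem:cut}
Let $d\geq0$.
\begin{enumerate}
\item If $\rho_-(g)\leq g$ and $p\Delta^{-d}\leq g$, then $z:=g\wedge p'\Delta^d$ satisfies $\rho_-(z)\leq z$.
\item If $g\leq\rho_+(g)$ and $g\leq q'\Delta^d$, then $z:=g\vee q\Delta^{-d}$ satisfies $z\leq\rho_+(z)$.
\end{enumerate}
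\end{lem}

\begin{proof}
By symmetry it suffices to prove (1). We have $\rho_-(z)=\rho_-(g)\vee p\Delta^{-d}$. Both terms are at most $g$ by hypothesis. Applying
$\rho_-$ to $p\Delta^{-d}\leq g$ gives $\rho_-(g)\leq p'\Delta^d$. Finally, $p\Delta^{-d}\leq p'\Delta^d$.
\end{proof}

We can now prove the following theorem. Together with Proposition \ref{prop:adm}, it gives Theorem \ref{theo:intro_scan}.

\begin{theo}\label{theo:scan}
Admissible scannable plats exist, and they are all equivalent.
\end{theo}

\begin{proof}
Consider the set of chambers:
\[\calS:=\{g\in B_m\ :\ \rho_-(g)\leq g\leq\rho_+(g)\}.\]
It contains every $g$ with $p'\leq g\leq q$, since then $\rho_-(g)\leq p$ and $q'\leq\rho_+(g)$.

For $g\in\calS$, Lemma \ref{lem:pal} gives a scannable left word $U_g$ leading from $\rho_-$ to $g$, and a scannable right word $V_g$ leading
from $g$ to $\rho_+$. By Proposition \ref{prop:right}, each of them is unique up to equivalence. Every admissible scannable plat is of the form
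$U_gV_g$. If $g\leq g'$ are both in $\calS$, the same proposition gives:
\[U_gV_g\ \sim\ U_g\,(g^{-1}g')\,V_{g'}\ \sim\ U_{g'}V_{g'}.\]
So it is enough to join each $g\in\calS$ to $q$ by a chain in $\calS$ whose consecutive elements are comparable.

We use induction on an integer $d\geq0$ such that $p\Delta^{-d}\leq g$. Put $g_1:=g\wedge p'\Delta^d$. Then
$g_1\leq g\leq\rho_+(g)\leq\rho_+(g_1)$, so $g_1\in\calS$ by Lemma \ref{lem:cut}(1). If $d=0$, then $g_1\leq p'\leq q$ and we are done.
Otherwise $g_1\leq p'\Delta^d\leq q'\Delta^{d-1}$. In the same way, Lemma \ref{lem:cut}(2) shows that $g_2:=g_1\vee q\Delta^{1-d}$ belongs to
$\calS$. Since $g_2\geq p\Delta^{1-d}$, the induction hypothesis applies to $g_2$.
\end{proof}

We denote by $P_C$ any admissible scannable plat.

\begin{cor}\label{cor:easy}
If $m\leq3$, or if $k_-=0$, or if $k_+=0$, then every admissible plat is equivalent to $P_C$.
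\end{cor}

\begin{proof}
If $m\leq3$, no letter can follow a cap or precede a cup, so every plat is scannable.

Assume that $k_-=0$, the remaining case being symmetric. Then all the points of $Z(0)$ are real, and $\Gamma_-$ consists of the single chamber
$p=p'$, which lies in $\calS$. An admissible plat is a right word leading from $p$ to $\rho_+$. By Proposition \ref{prop:right}, it is
equivalent to the scannable word $V_p$.
\end{proof}

Condition (2) of Theorem \ref{theo:main} means that $k_+=0$ or $k_-=0$. So only the case $m=4$ of that theorem remains.

\subsection{The case of multiplicity four}\label{sec:four}

Here $m=4$. The group $H_1$ is trivial, and $H_2$ is generated by $\xi:=\s_1\s_3^{-1}$. Note that
$\Delta^{-|b|}\leq\xi^b\leq\Delta^{|b|}$ for all $b\in\ZZ$.

\begin{lem}\label{lem:extreme}
If $z\leq\gamma\xi^b$ and $z\leq\gamma\Delta^{|b|-1}$, then $F(z^{-1}\gamma\xi^b)$ contains $1$ or $3$.
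\end{lem}

\begin{proof}
If $b=0$, then $z^{-1}\gamma$ is divisible by $\Delta$. Otherwise we may assume by symmetry that $b>0$. Then:
\[z\leq\gamma\xi^b\wedge\gamma\Delta^{b-1}=\gamma\s_3^{-b}\,(\s_1^b\wedge\s_3^b\Delta^{b-1}).\]
The last factor is a power of $\s_1$. Its exponent is smaller than $b$, because the strands starting at the positions $1$ and $2$ cross only
$b-1$ times in $\s_3^b\Delta^{b-1}$. So $z\leq\gamma\xi^b\s_1^{-1}$.
\end{proof}

\begin{theo}\label{theo:four}
If $m=4$, then the plat of every morsification of $(C,0)$ is equivalent to $P_C$.
\end{theo}

\begin{proof}
By Corollary \ref{cor:easy} we may assume that $k_-,k_+\geq1$. Write each plat as $U_0wV_0$, where $U_0$ ends with the last cup and $V_0$ starts
with the first cap. Then $V_0$ is $\cp{i}\s_1^N$ or $\cp{i}\s_1^N\cp{1}$, for some $N\geq0$.

Call $V_0$ \emph{open} if it is a single cap, or one of the two words $\cp{3}\cp{1}$ and $\cp{1}\cp{1}$, which are related by (R4). The braid of
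an open word is simple. The \emph{complexity} of $V_0$ is $0$ if it is open, and its number of letters otherwise. We use the mirror definitions
for $U_0$.

Call a plat \emph{minimal} if it is equivalent to the plat of the morsification and if the sum of the two complexities is as small as possible.
Let $P=U_0wV_0$ be minimal. If $U_0$ and $V_0$ are both open, we conclude by Theorem \ref{theo:scan}. So, by symmetry, we assume that $V_0$ is not
open, and we look for a contradiction.

\medskip
1. We determine the shape of $P$. If $i\neq2$, the relation (R2) moves the crossings of $V_0$ into $w$ and makes $V_0$ open. So $i=2$, and at
least one letter follows the first cap. Hence, for some $r\geq0$:
\[\beta(V_0)=\Omega\,\s_2^r,\qquad\text{where }\Omega:=\s_2\s_3\s_1\s_2.\]
The braid $\Omega$ is simple, and $S(\Omega)=F(\Omega)=\{2\}$.

If $F(w)$ contained $1$ or $3$, we could move the first cap away from the position $2$ by (R3), and then make $V_0$ open. So $F(w)\subset\{2\}$.

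Moreover $w\neq1$. Otherwise $P$ would contain a subword $\cu{j}\cp{2}$. For $j=2$ this is a circle disjoint from the other strands, whereas the
divide is connected. For $j=1$ or $j=3$ the cup and the cap cancel by an isotopy. This gives a drawing with fewer than $m-a$ cups and caps,
against Proposition \ref{prop:tight}.

Thus $F(w)=\{2\}$. The last factor $A$ of either normal form of $w$ then satisfies $F(A)=\{2\}$. So both normal forms of $w\beta(V_0)$ are obtained
from those of $w$ by appending $\Omega,\s_2,\dots,\s_2$. We deduce that:
\begin{align}
&\text{every simple left divisor of } w\beta(V_0)\text{ is a left divisor of } w,\label{eq:S1}\\
&F(w\beta(V_0))=\{2\}.\label{eq:S2}
\end{align}
This holds for every minimal plat ending with $V_0$.

Write $\gamma_-\beta(P)=\gamma_+$, with $\gamma_\pm=\gamma_\pm^0\xi^{b_\pm}\in\Gamma_\pm$.

\medskip
2. Assume that $U_0$ is not open either. Then $\beta(U_0)=\s_2^{r'}\Omega$ and $S(w)=\{2\}$, by the mirror version of step 1. The same argument with
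normal forms gives $S(\beta(P))=F(\beta(P))=\{2\}$. The situation is now symmetric, so we may assume that $|b_-|\leq|b_+|$. By Lemma
\ref{lem:twist} we have $\gamma_-^0\Delta\leq\gamma_+^0$, and therefore:
\[\gamma_-\leq\gamma_-^0\Delta^{|b_-|}\leq\gamma_+^0\Delta^{|b_+|-1}.\]
Lemma \ref{lem:extreme}, applied to $z=\gamma_-$, shows that $F(\beta(P))$ contains $1$ or $3$. This is a contradiction.

\medskip
3. Assume that $U_0$ is open, and put $d:=|b_+|$. We claim that there is a chamber $z$ such that:
\begin{equation}\label{eq:z}
\rho_-(z)\leq z,\qquad z\leq\gamma_+,\qquad z\leq\gamma_+^0\Delta^{d-1}.
\end{equation}
If $d=0$, take $z=p'$ and use $p'\Delta\leq q'\leq\gamma_+^0$. Let $d\geq1$. By Lemma \ref{lem:pal}, the chamber $g:=\gamma_-\beta(U_0)$ satisfies
$\rho_-(g)\leq g$. As $g\leq\gamma_+$, we get $\rho_-(\gamma_+)\leq\gamma_+$. Moreover $\gamma_+\geq\gamma_+^0\Delta^{-d}\geq p\Delta^{1-d}$. By Lemma
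\ref{lem:cut}(1), the chamber $z:=\gamma_+\wedge p'\Delta^{d-1}$ satisfies \eqref{eq:z}.

By Lemma \ref{lem:extreme}, the set $F(z^{-1}\gamma_+)$ contains $1$ or $3$. By Lemma \ref{lem:pal}, there are $\gamma_-'\in\Gamma_-$ and an open left
word $U_0'$ with $k_-$ cups such that $\gamma_-'\beta(U_0')\leq z$. Hence:
\begin{equation}\label{eq:A}
\gamma_-'^{-1}\gamma_+=\beta(U_0')A,\qquad\text{with } A\in B_4^+ \text{ and } F(A)\cap\{1,3\}\neq\emptyset.
\end{equation}

By the mirror version of Lemma \ref{lem:conn}, the braid \eqref{eq:A} is obtained from $\beta(P)$ by exchanges on the left. We show that they can be
realized without changing $V_0$. Let $s$ be a simple left divisor of $\beta(P)$. Then $s\vee\beta(U_0)=\beta(U_0)s'$, where $s'$ is a simple left
divisor of $w\beta(V_0)$. By \eqref{eq:S1}, it follows that $s$ is a left divisor of $\beta(U_0w)$.

Apply this to the generator removed by the first exchange. By the mirror version of Lemma \ref{lem:exch}, the exchange is realized by an equivalence
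$U_0w\sim U_0''w''$, with $U_0''$ open. The plat $U_0''w''V_0$ is again minimal, so we can repeat the argument. Therefore we may assume that $\beta(P)$
is the braid \eqref{eq:A}.

Now the simple braid $\beta(U_0')$ is a left divisor of $\beta(P)$, hence of $\beta(U_0w)$. By Lemma \ref{lem:equal}, we have $U_0w\approx U_0'w'$ for
some $w'$. The plat $U_0'w'V_0$ is minimal, and $w'\beta(V_0)=A$. So \eqref{eq:S2} contradicts \eqref{eq:A}.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\subsection{Two examples}\label{sec:ex}

The first example shows that the plat of a morsification need not be scannable as it stands.

\begin{ex}
Consider the following morsification of $y^4-x^4=0$, which appears in \cite{FPST} with the coordinates exchanged:
\[\big(y^2-(x-\tfrac65t)^2\big)(x^2+y^2-t^2)=0.\]
Its plat is $\cu{2}\s_1^2\s_3^2\,\cp{2}\s_1$. The two lines meet to the right of the cap and enclose it. By (R3) and (R2), this plat is equivalent to
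the scannable plat $\cu{2}\s_1^2\s_3\s_2\s_1\cp{3}$.
\end{ex}

The second example shows that \eqref{eq:S1} is not a formal property of words.

\begin{ex}
On three strands, the right word $V=\s_1^3\,\cp{2}$ has the braid:
\[\beta(V)=\s_1^3\s_2\s_1=\s_2\cdot\s_1\s_2^3.\]
So $\s_2$ is a left divisor of $\beta(V)$. But no word equivalent to $V$ starts with $\s_2$, since $\s_1\s_2^3$ is divisible on the right neither by
$c_1=\s_1\s_2$ nor by $c_2=\s_2\s_1$. The crossing which has moved to the front comes from the cap, and not from a node of the divide.
\end{ex}

For $m=4$ this phenomenon is excluded by the equality $F(w)=\{2\}$. For $m\geq5$, the word $w$ may end with a crossing far from the first cap, and
\eqref{eq:S1} no longer follows from minimality. Apart from Corollary \ref{cor:easy}, all the results which precede Subsection \ref{sec:four} hold for
arbitrary singularities.

\end{document}
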